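\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{\bf On the M\"obius Function and Topology of Permutation Intervals With No Zero Split Subintervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider intervals of permutations ordered by pattern containment. Smith conjectured that an interval with no zero split subintervals is shellable, and posed the problem of showing that such intervals are Cohen--Macaulay and computing their M\"obius function. We solve this problem. Every such interval is homotopy Cohen--Macaulay, and its M\"obius function is, up to sign, the number of normal occurrences of the smallest permutation in the largest, for a new notion of normal occurrence. We also prove a converse: this formula holds on all subintervals of an interval only if none of them is zero split. As an application we obtain the M\"obius function of all intervals of permutations with a fixed number of alternating runs. Shellability itself remains open.
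\end{abstract}

\section{Introduction}
Let $\pi$ be a permutation of length $|\pi|=n$ and let $[n]=\{1,\ldots,n\}$. For a set of positions $S\subseteq[n]$ we write $\pi_S$ for the permutation whose letters are in the same relative order as the letters of $\pi$ at those positions. If $\pi_S=\sigma$ then $S$ is an \emph{occurrence} of $\sigma$ in $\pi$, and it \emph{omits} the positions outside $S$. For example, the occurrences of $12$ in $2413$ are $\{1,2\}$, $\{1,4\}$ and $\{3,4\}$. Setting $\sigma\le\pi$ when an occurrence exists makes the nonempty permutations into a poset $\mathcal P$. The \emph{rank} of an interval $[\sigma,\pi]$ of $\mathcal P$ is $|\pi|-|\sigma|$, and its \emph{subintervals} are the intervals $[\alpha,\beta]$ with $\sigma\le\alpha\le\beta\le\pi$, including $[\sigma,\pi]$ itself. The M\"obius function is determined by $\mu(\sigma,\sigma)=1$ and
$$\sum_{\sigma\le\alpha\le\pi}\mu(\sigma,\alpha)=0\qquad\text{for }\sigma<\pi.$$
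Topological statements about a poset refer to its order complex. An interval is \emph{homotopy Cohen--Macaulay} if, for each subinterval $[\alpha,\beta]$ of rank $r\ge2$, the open interval $(\alpha,\beta)$ is $(r-3)$-connected. Shellable intervals have this property, and it implies the Cohen--Macaulay property over every field.

The M\"obius function of $\mathcal P$ was asked for by Wilf \cite{Wilf}. Most known formulas follow Bj\"orner's formula for subword order \cite{Bj90} in counting certain ``normal'' occurrences. Formulas of this kind were found by Sagan and Vatter \cite{SV} for layered permutations, by Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson \cite{BJJS} for separable permutations, and by Smith \cite{Sm16} for permutations with a fixed number of descents. Steingr\'imsson and Tenner \cite{ST} showed that $\mu(\sigma,\pi)=0$ when all occurrences omit the same segment of two or more letters with consecutive values. For an arbitrary interval, Smith \cite{Sm17} expressed the M\"obius function as a count of normal occurrences plus a correction term, which itself involves the M\"obius function.

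The topology of $\mathcal P$ was studied by McNamara and Steingr\'imsson \cite{MS}, who characterised the disconnected intervals by a splitting of the set of occurrences. Following Smith \cite{Sm19}, we call an interval $[\alpha,\beta]$ \emph{zero split} if it has rank at least $2$ and the occurrences of $\alpha$ in $\beta$ can be divided into two nonempty classes so that no position is omitted by an occurrence from each class. For example, $[21,2143]$ is zero split and $[12,2413]$ is not. In \cite{Sm19} it is conjectured that every interval of $\mathcal P$ with no zero split subintervals is shellable. That paper also raises the problem of proving that these intervals are Cohen--Macaulay and of computing their M\"obius function.

In this paper we solve the latter problem, and so establish the main topological consequences of the conjecture. We do not prove shellability. To state the result, define a \emph{block} of $\pi$ to be a nonempty set of consecutive positions whose letters form a set of consecutive values. The \emph{tail} of a block is the block without its first position. We call an occurrence \emph{normal} if it meets the tail of every block of $\pi$ of size at least $2$, including $[n]$ itself, and we let $N(\sigma,\pi)$ be the number of normal occurrences of $\sigma$ in $\pi$. This is more restrictive than the notion used in \cite{Sm16,Sm17}, which involves only monotone blocks. We show that an interval $[\sigma,\pi]$ with no zero split subintervals is homotopy Cohen--Macaulay and satisfies
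$$\mu(\sigma,\pi)=(-1)^{|\pi|-|\sigma|}N(\sigma,\pi).$$
We also show that these are the only intervals on all of whose subintervals this formula holds.

In Section \ref{sec:moves} we show that, in the absence of zero split subintervals, any occurrence can be turned into any other by moving each letter at most once. In Section \ref{sec:complex} we deduce that a certain complex built from the occurrences is contractible. Section \ref{sec:main} contains the main theorem and its proof. In Section \ref{sec:runs} we apply it to permutations with a fixed number of alternating runs, and in Section \ref{sec:open} we discuss what remains of the conjecture.

\section{Moving one letter at a time}\label{sec:moves}
Let $\alpha$ and $\beta$ have lengths $k$ and $n$. We identify an occurrence of $\alpha$ in $\beta$ with the increasing map $\eta\colon[k]\to[n]$ having that image, and call $\eta$ an \emph{embedding}. A \emph{move} replaces an embedding by another one that differs from it in exactly one coordinate. Two embeddings are in the same \emph{move class} if they are joined by a sequence of moves. Such a sequence is a \emph{geodesic} if no coordinate is changed more than once. Every embedding $\theta$ on a geodesic from $\eta$ to $\eta'$ satisfies $\theta(i)\in\{\eta(i),\eta'(i)\}$ for all $i$.

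The first lemma is a form of a well known fact about deleting a single letter, see \cite{Hom}.

\begin{lemma}\label{lem:rankone}
If $n=k+1$ then all embeddings of $\alpha$ in $\beta$ are in the same move class.
\end{lemma}
\begin{proof}
Suppose that two embeddings omit the positions $x<y$, respectively. They send each $i$ with $x\le i<y$ to $i+1$ and to $i$, respectively, and they agree elsewhere. Comparing two consecutive such coordinates shows that $\beta$ is monotone on $\{x,\ldots,y\}$. Comparing one of them with a coordinate where the embeddings agree shows that every other letter of $\beta$ is above all, or below all, of $\beta(x),\ldots,\beta(y)$. Hence omitting any one of $x,x+1,\ldots,y$ gives an embedding of $\alpha$. Consecutive embeddings in this list differ by a move.
\end{proof}

If $n\ge k+2$ then two embeddings that differ by a move omit a common position. Therefore
\begin{equation}\label{eq:easy}
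\text{an interval with only one move class is not zero split.}
\end{equation}
The next lemma gives a converse, and shows that sequences of moves can be shortened to geodesics.

\begin{lemma}\label{lem:geodesic}
Let $\alpha\le\beta$, and suppose that no interval $[\alpha,\tau]$ with $\alpha\le\tau<\beta$ is zero split. Then:
\begin{enumerate}
\item If $[\alpha,\beta]$ is not zero split, the embeddings of $\alpha$ in $\beta$ form one move class.\label{geo1}
\item Any two embeddings in the same move class are joined by a geodesic.\label{geo2}
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=k$ being trivial. Two embeddings that omit a common position can be viewed as embeddings in a permutation $\tau<\beta$. Both parts of the lemma apply to $[\alpha,\tau]$, which is not zero split. So
\begin{equation}\label{eq:common}
\text{two embeddings that omit a common position are joined by a geodesic.}
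\end{equation}
By \eqref{eq:common}, embeddings in different move classes omit no common position. If $n\ge k+2$ and there are several move classes, then $[\alpha,\beta]$ is therefore zero split. Together with Lemma \ref{lem:rankone} this proves part \ref{geo1}.

For part \ref{geo2} we use a second induction, on the length of a sequence of moves from $\eta$ to $\eta'$. Suppose the first move changes coordinate $i$ to the position $z$, giving the embedding $\eta_1$. Then $\eta$ omits $z$, and by the second induction there is a geodesic $\Gamma$ from $\eta_1$ to $\eta'$. If $\eta'(i)=z$ then $\Gamma$ does not change coordinate $i$, so the first move followed by $\Gamma$ is a geodesic.

Otherwise $\Gamma$ changes coordinate $i$ from $z$ to $\eta'(i)$ at some step. Let $\theta$ be the embedding reached by that step. As the position $z$ has just been vacated, $\theta$ omits $z$. By \eqref{eq:common} there is a geodesic from $\eta$ to $\theta$, and we follow it by the rest of $\Gamma$. We have $\theta(j)\in\{\eta(j),\eta'(j)\}$ for every $j$, including $j=i$. So the coordinates where $\theta$ differs from $\eta$ are disjoint from those where it differs from $\eta'$, and the combined sequence is a geodesic.
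\end{proof}

\begin{example}\label{ex:moves}
The embeddings of $12$ in $2413$ form the geodesic $(1,2)$, $(1,4)$, $(3,4)$. Its two moves cannot be made in the opposite order. The embeddings $(1,2)$ and $(3,4)$ of $21$ in $2143$ admit no moves, so there are two move classes.
\end{example}

\section{The complex of embeddings}\label{sec:complex}
We use the following standard facts, all of which can be found in \cite{Bj95}. Here $(-1)$-connected means nonempty, and every complex is $(-2)$-connected.
\begin{itemize}
\item[(T1)] If $g\colon P\to P$ is order preserving and $g(x)\le x$ for all $x$, then $P$ is homotopy equivalent to $g(P)$.
\item[(T2)] (Quillen \cite{Qu}) An order preserving map $f\colon P\to Q$ is a homotopy equivalence if $\{x:f(x)\ge q\}$ is contractible for every $q\in Q$.
\item[(T3)] If a finite regular cell complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.
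\item[(T4)] The join of a $p$-connected and a $q$-connected complex is $(p+q+2)$-connected. Attaching a cone over a $p$-connected subcomplex of a $p$-connected complex gives a $p$-connected complex.
\end{itemize}

A \emph{box} is a product $A_1\times\cdots\times A_k$ of nonempty subsets of $[n]$ all of whose elements are embeddings of $\alpha$ in $\beta$. The sets $A_i$ are then pairwise disjoint, and we call their union the \emph{support} of the box. We regard a box as a product of simplices, so its dimension is the size of its support minus $k$. The boxes form a regular cell complex $K(\alpha,\beta)$, which we identify with its poset of cells. It is an analogue of Lov\'asz's complex of graph homomorphisms, see \cite{BK}. Its vertices are the embeddings and its edges are the moves, so its components correspond to the move classes. If $\alpha\not\le\beta$ it is empty.

\begin{lemma}\label{lem:contractible}
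Let $\alpha\le\beta$, and suppose that no interval $[\alpha,\tau]$ with $\alpha\le\tau<\beta$ is zero split. Then every component of $K(\alpha,\beta)$ is contractible.
\end{lemma}
\begin{proof}
Fix a move class $\mathcal E$. Given a sequence $L=(L_1,\ldots,L_k)$ of subsets of $[n]$, let $\mathcal E(L)=\mathcal E\cap(L_1\times\cdots\times L_k)$, and let $K(L)$ consist of the boxes contained in $\mathcal E(L)$. We prove by induction on $\sum_i|L_i|$ that $K(L)$ is contractible whenever it is nonempty. The lemma is the case where every $L_i$ is $[n]$. Note that any two elements of $\mathcal E(L)$ are joined by a geodesic, by Lemma \ref{lem:geodesic}, and that this geodesic lies in $\mathcal E(L)$.

We may assume that each element of each $L_i$ is the $i$th coordinate of some member of $\mathcal E(L)$. If every $L_i$ is a singleton then $K(L)$ is a point, so fix $i$ with $|L_i|\ge2$. Let $A\subseteq L_i$ be nonempty. For $j\ne i$ let $L_j^A$ be the set of $c\in L_j$ such that, for every $a\in A$, the letters of $\beta$ at $a$ and $c$ compare in position and in value exactly as the letters of $\alpha$ at $i$ and $j$ do. Call $\eta\in\mathcal E(L)$ \emph{$A$-free} if $\eta(j)\in L_j^A$ for all $j\ne i$. Being an embedding is a condition on pairs of coordinates. So changing coordinate $i$ of an $A$-free embedding to any element of $A$ gives an embedding, which is again in $\mathcal E(L)$.

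We claim that an $A$-free embedding exists, and argue by induction on $|A|$. The case $|A|=1$ is our assumption on $L_i$. Otherwise choose distinct $a,b\in A$. There is an $(A\setminus\{b\})$-free embedding $\eta$, and we may take $\eta(i)=a$. Likewise there is an $(A\setminus\{a\})$-free embedding $\eta'$ with $\eta'(i)=b$. Consider the step of a geodesic from $\eta$ to $\eta'$ at which coordinate $i$ changes from $a$ to $b$. The other coordinates at this step satisfy the required comparisons with $a$ and with $b$, since both ends of the step are embeddings. They satisfy those with the remaining elements of $A$ because each is a coordinate of $\eta$ or of $\eta'$. This proves the claim.

Now map $K(L)$ to the poset of nonempty subsets of $L_i$ by sending a box to its factor $A_i$. By (T1), the poset of boxes with $A_i\supseteq A$ is homotopy equivalent to the poset of boxes with $A_i=A$. The latter is isomorphic to $K(L')$, where $L'_i=\{a\}$ for some $a\in A$ and $L'_j=L_j^A$ for $j\neq i$. The complex $K(L')$ is nonempty by the claim, so it is contractible by induction. By (T2), $K(L)$ is homotopy equivalent to a poset with a greatest element, and is therefore contractible.
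\end{proof}

Let $\Delta(\alpha,\beta)$ be the simplicial complex of all sets $Z\subseteq[n]$ with $\alpha\le\beta_{[n]\setminus Z}$. Its facets are the complements of the occurrences.

\begin{lemma}\label{lem:delta}
If $[\alpha,\beta]$ has rank $r\ge1$ and no zero split subintervals, then $\Delta(\alpha,\beta)$ is $(r-2)$-connected.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:geodesic} and \ref{lem:contractible}, the complex $K(\alpha,\tau)$ is contractible for every $\tau\in[\alpha,\beta]$. In particular the $(r-1)$-skeleton of $K(\alpha,\beta)$ is $(r-2)$-connected. This skeleton consists of the boxes whose support is not all of $[n]$. It is thus covered by the subcomplexes $K_z$, for $z\in[n]$, of boxes whose support does not contain $z$. For nonempty $Z$ the intersection $\bigcap_{z\in Z}K_z$ is isomorphic to $K(\alpha,\beta_{[n]\setminus Z})$. It is contractible if $Z\in\Delta(\alpha,\beta)$ and empty otherwise. So the nerve is $\Delta(\alpha,\beta)$, and the lemma follows from (T3).
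\end{proof}

\begin{example}
The complex $K(12,2413)$ is the path in Example \ref{ex:moves}. The complex $\Delta(12,2413)$ has facets $\{3,4\}$, $\{2,3\}$ and $\{1,2\}$, and so is connected.
\end{example}

\section{Intervals with no zero split subintervals}\label{sec:main}

\begin{theorem}\label{thm:main}
For an interval $[\sigma,\pi]$ of $\mathcal P$ the following are equivalent:
\begin{enumerate}
\item No subinterval of $[\sigma,\pi]$ is zero split.\label{m1}
\item For every subinterval $[\alpha,\beta]$, the embeddings of $\alpha$ in $\beta$ form one move class.\label{m2}
\item For every subinterval $[\alpha,\beta]$ we have $\mu(\alpha,\beta)=(-1)^{|\beta|-|\alpha|}N(\alpha,\beta)$.\label{m3}
\end{enumerate}
When these conditions hold, $[\sigma,\pi]$ is homotopy Cohen--Macaulay. If moreover its rank is $r\ge2$, then $(\sigma,\pi)$ is homotopy equivalent to a wedge of $N(\sigma,\pi)$ spheres of dimension $r-2$.
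\end{theorem}

Two remarks on the statement:
\begin{itemize}
\item The blocks that are not monotone are needed in the definition of $N$. The interval $[1,2413]$ has no zero split subintervals, and the only block of $2413$ of size at least $2$ is the whole permutation. So three of the four occurrences of $1$ are normal, in agreement with $\mu(1,2413)=-3$.
\item Subintervals of rank $2$ count in condition \ref{m1}. For example, $[123,3416725]$ is not shellable although it has no disconnected subinterval of rank at least $3$, see \cite{MS}. It contains the zero split interval $[123,34125]$.
\end{itemize}

\subsection{Outline of the proof}
We first take Euler characteristics in Lemma \ref{lem:contractible}. This relates the M\"obius function to the boxes of full support, which are partitions of a permutation into blocks, and inclusion--exclusion over the blocks then produces the normal occurrences. Here we allow the interval itself to be zero split, which is what gives the converse. We then compare $(\sigma,\pi)$ with a skeleton of $\Delta(\sigma,\pi)$ and use Lemma \ref{lem:delta} to bound its connectivity.

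\subsection{The M\"obius function}
We write $\mathbf 1[\,\cdot\,]$ for the indicator of a statement.

\begin{proposition}\label{prop:mobius}
Suppose that no subinterval of $[\sigma,\pi]$, other than possibly $[\sigma,\pi]$ itself, is zero split. If the embeddings of $\sigma$ in $\pi$ form $m$ move classes, then
$$\mu(\sigma,\pi)=(-1)^{|\pi|-|\sigma|}N(\sigma,\pi)+m-1.$$
\end{proposition}
\begin{proof}
Let $E(\sigma,\tau)$ be the number of occurrences of $\sigma$ in $\tau$. The \emph{pattern} of a partition of the positions of $\tau$ into blocks is the permutation obtained by keeping one letter from each block. Let $D(\alpha,\tau)$ be the number of such partitions with pattern $\alpha$. The factors of a box in $K(\alpha,\tau)$ are separated from one another both in position and in value. So the boxes whose support is all of $[\,|\tau|\,]$ are exactly the partitions counted by $D(\alpha,\tau)$. Grouping boxes by their support, the Euler characteristic satisfies
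$$\chi(K(\alpha,\tau_S))=\sum_{T\subseteq S}(-1)^{|T|-|\alpha|}D(\alpha,\tau_T)$$
for every set $S$ of positions of $\tau$. Inverting this relation gives
\begin{equation}\label{eq:D}
(-1)^{|\alpha|}D(\alpha,\tau)=\sum_{S}(-1)^{|S|}\chi(K(\alpha,\tau_S)).
\end{equation}

Let $\alpha\in[\sigma,\pi]$ and $\rho\le\pi$. By Lemmas \ref{lem:geodesic} and \ref{lem:contractible} we have $\chi(K(\alpha,\rho))=\mathbf 1[\alpha\le\rho]$, except that $\chi(K(\sigma,\pi))=m$. By the definition of the M\"obius function the contributions of the whole interval $[\sigma,\rho]$ cancel when $\rho>\sigma$, so
$$\sum_{\alpha\in[\sigma,\pi]}\mu(\sigma,\alpha)\,\chi(K(\alpha,\rho))=\mathbf 1[\rho=\sigma]+(m-1)\mathbf 1[\rho=\pi].$$
Both sides are zero if $\rho$ is empty. Multiplying \eqref{eq:D} by $\mu(\sigma,\alpha)$ and summing over $\alpha$, we get for every $\tau\le\pi$ that
\begin{equation}\label{eq:conv}
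\sum_{\alpha\in[\sigma,\pi]}(-1)^{|\alpha|}\mu(\sigma,\alpha)D(\alpha,\tau)=(-1)^{|\sigma|}E(\sigma,\tau)+(-1)^{|\pi|}(m-1)\mathbf 1[\tau=\pi].
\end{equation}

Let $\mathcal B$ be the set of blocks of $\pi$ of size at least $2$. For $J\subseteq\mathcal B$, let $\pi^J$ be obtained from $\pi$ by deleting the tails of all members of $J$. Then $\pi^J=\pi$ only when $J$ is empty. The occurrences of $\sigma$ in $\pi^J$ are its occurrences in $\pi$ that miss these tails, so inclusion--exclusion gives
\begin{equation}\label{eq:N}
\sum_{J\subseteq\mathcal B}(-1)^{|J|}E(\sigma,\pi^J)=N(\sigma,\pi).
\end{equation}

The union of two intersecting blocks is a block. Merging intersecting members of $J$, and taking the uncovered positions as singletons, therefore gives a partition of $\pi$ into blocks. The union of the tails of the members of $J$ consists of all positions that are not first in their part, so $\pi^J$ is the pattern of this partition. A union of parts is a block of $\pi$ if and only if the corresponding positions form a block of $\pi^J$. Hence $D(\alpha,\pi^J)$ counts the partitions of $\pi$ into blocks that have pattern $\alpha$ and in which each member of $J$ lies within one part. The only partition into blocks with no member of $\mathcal B$ within a part is the partition into singletons. So inclusion--exclusion gives
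\begin{equation}\label{eq:delta}
\sum_{J\subseteq\mathcal B}(-1)^{|J|}D(\alpha,\pi^J)=\mathbf 1[\alpha=\pi].
\end{equation}

Finally, put $\tau=\pi^J$ in \eqref{eq:conv}, multiply by $(-1)^{|J|}$ and sum over $J$. By \eqref{eq:N} and \eqref{eq:delta} the result is
$$(-1)^{|\pi|}\mu(\sigma,\pi)=(-1)^{|\sigma|}N(\sigma,\pi)+(-1)^{|\pi|}(m-1).\qedhere$$
\end{proof}

\begin{example}
Neither occurrence of $21$ in $2143$ is normal, and $m=2$. Proposition \ref{prop:mobius} gives $\mu(21,2143)=1$, as expected from the open interval $\{132,213\}$.
\end{example}

\subsection{The connectivity}
The next proof uses the map that sends a set of positions to its pattern, as in \cite{Sm17,Sm19}. We study it through the poset mapping cylinder, as in \cite{Bar}.

\begin{proposition}\label{prop:conn}
If $[\sigma,\pi]$ has rank $r\ge1$ and no zero split subintervals, then $(\sigma,\pi)$ is $(r-3)$-connected.
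\end{proposition}
\begin{proof}
We use induction on $r$. There is nothing to prove for $r=1$, so let $r\ge2$. Put $Q=(\sigma,\pi)$, and let $X$ be the poset of sets of positions $S$ with $\pi_S\in Q$, ordered by inclusion. Taking complements identifies $X$ with the dual of the poset of nonempty faces of $\Delta(\sigma,\pi)$ of size at most $r-1$. These faces form the $(r-2)$-skeleton, so $X$ is $(r-3)$-connected by Lemma \ref{lem:delta}.

Order the disjoint union $M$ of $X$ and $Q$ by keeping both orders and setting $\alpha<S$ whenever $\alpha\in Q$, $S\in X$ and $\alpha\le\pi_S$. The map that fixes $Q$ and sends $S$ to $\pi_S$ satisfies the hypothesis of (T1). So $M$ is homotopy equivalent to $Q$.

We build $M$ from $X$ by adding the elements of $Q$ one at a time, in order of increasing length. Suppose we are adding $\alpha$, and let $s=|\alpha|-|\sigma|$, so that $1\le s\le r-1$. The elements already present below $\alpha$ form the interval $(\sigma,\alpha)$, which is $(s-3)$-connected by induction. Those already present above $\alpha$ are the sets $S\ne[\,|\pi|\,]$ with $\alpha\le\pi_S$. They form the dual of the poset of nonempty faces of $\Delta(\alpha,\pi)$, which is $(r-s-2)$-connected by Lemma \ref{lem:delta}.

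Adding $\alpha$ attaches a cone over the join of these two complexes. By (T4) the join is $(r-3)$-connected, since $(s-3)+(r-s-2)+2=r-3$, and so each step preserves $(r-3)$-connectedness. Hence $M$ and $Q$ are $(r-3)$-connected.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}
Conditions \ref{m1} and \ref{m2} are equivalent by \eqref{eq:easy} and Lemma \ref{lem:geodesic}. If they hold, then Proposition \ref{prop:mobius} applies to every subinterval with $m=1$, which gives condition \ref{m3}. If they fail, choose a zero split subinterval of least rank. Proposition \ref{prop:mobius} applies to it, with $m\ge2$ by \eqref{eq:easy}, so condition \ref{m3} fails.

Now suppose the conditions hold. Applying Proposition \ref{prop:conn} to every subinterval shows that $[\sigma,\pi]$ is homotopy Cohen--Macaulay. The order complex of $(\sigma,\pi)$ has dimension $r-2$ and is $(r-3)$-connected, so it is homotopy equivalent to a wedge of spheres of dimension $r-2$. By Hall's theorem its reduced Euler characteristic is $\mu(\sigma,\pi)$, so the number of spheres is $N(\sigma,\pi)$. This proves Theorem \ref{thm:main}.

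The bound in the following corollary was proved for separable permutations in \cite{BJJS}.

\begin{corollary}
Let $[\sigma,\pi]$ have rank at least $2$ and no zero split subintervals. Then $|\mu(\sigma,\pi)|$ is at most the number of occurrences of $\sigma$ in $\pi$. Moreover, $\mu(\sigma,\pi)=0$ if and only if $(\sigma,\pi)$ is contractible.
\end{corollary}

\section{Permutations with a fixed number of alternating runs}\label{sec:runs}
An \emph{alternating run} of a permutation of length at least $2$ is a maximal set of consecutive positions on which it is monotone. For example, $2413$ has three alternating runs, with letters $24$, $41$ and $13$. The number of descents may vary in an interval on which the number of alternating runs is fixed, so the next result includes intervals that are not treated in \cite{Sm16}.

\begin{corollary}\label{cor:runs}
If $\sigma\le\pi$ have length at least $2$ and the same number of alternating runs, then $[\sigma,\pi]$ is homotopy Cohen--Macaulay and $\mu(\sigma,\pi)=(-1)^{|\pi|-|\sigma|}N(\sigma,\pi)$.
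\end{corollary}
\begin{proof}
We check condition \ref{m2} of Theorem \ref{thm:main} for a subinterval $[\alpha,\beta]$. Deleting letters cannot increase the number of alternating runs, so $\alpha$ and $\beta$ have the same number $t$ of them. Let $R_1,\ldots,R_t$ be those of $\beta$. Call a pair of consecutive positions a \emph{step}.

Take an embedding $\eta$ and choose one step $(l,l+1)$ in each run of $\alpha$. Between $\eta(l)$ and $\eta(l+1)$ there is a step of $\beta$ with the same direction. These $t$ steps of $\beta$ alternate in direction from left to right, so the $j$th lies in $R_j$. Thus $R_j$ has the same direction as the $j$th run of $\alpha$, and for every step $(l,l+1)$ of that run,
\begin{equation}\label{eq:runs}
\eta(l)<\max R_j\qquad\text{and}\qquad\eta(l+1)>\min R_j.
\end{equation}

Let $\eta\ne\eta'$ be embeddings. Exchanging them if necessary, there is an $i$ with $\beta(\eta(i))<\beta(\eta'(i))$. Choose such an $i$ with $\alpha(i)$ largest, and let $\theta$ be obtained from $\eta$ by changing coordinate $i$ to $\eta'(i)$. By the choice of $i$, the values $\beta(\theta(1)),\ldots,\beta(\theta(k))$ are in the same relative order as the letters of $\alpha$. Also $\theta$ satisfies \eqref{eq:runs}, because $\eta$ and $\eta'$ do.

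Suppose $\theta(l)\ge\theta(l+1)$ for a step in the $j$th run of $\alpha$. By \eqref{eq:runs} both positions lie in $R_j$, and then the order of their values contradicts the direction of $R_j$. So $\theta$ is an embedding. It is one move from $\eta$ and agrees with $\eta'$ in more coordinates than $\eta$ does. Repeating the argument joins $\eta$ to $\eta'$.
\end{proof}

\begin{example}
Both $132$ and $13542$ have two alternating runs. Every block of $13542$ of size at least $2$ contains the block with letters $54$, so an occurrence is normal exactly when it uses the letter $4$. The normal occurrences of $132$ have letters $154$, $354$ and $142$. Hence $\mu(132,13542)=3$.
\end{example}

\section{The shellability conjecture}\label{sec:open}
The conjecture of \cite{Sm19} that the intervals in Theorem \ref{thm:main} are shellable remains open. The theorem implies it in rank at most $3$, since a connected graph is shellable. It also shows that a counterexample could not be detected by the homology or homotopy groups of its subintervals.

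The shelling of subword order in \cite{Bj90} relies on moves that all shift letters in one direction. A geodesic between embeddings of permutations may have to shift some letters to the left and others to the right, which is why Lemma \ref{lem:contractible} uses no order on the embeddings. This suggests testing the following stronger statement.

\begin{question}
If $[\sigma,\pi]$ has no zero split subintervals, must it or its dual be CL-shellable?
\end{question}

\end{document}
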